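\documentclass[twocolumn,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Horizon Stability and the Bound on Chaos of Particle Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest Lyapunov exponent $\lambda$ is determined for every orbit of a charged particle held near a non-extremal Killing horizon by a regular electric field, in any dimension and with no symmetry besides stationarity. It equals the surface gravity $\kappa$ plus explicit corrections of first and second order in the distance to the horizon, with a uniform cubic error. The inequality $\lambda\le\kappa$ fails for individual orbits arbitrarily close to the horizon. It fails around every charged rotating Kerr--Newman black hole, and on a horseshoe of chaotic orbits around a Schwarzschild black hole in a vacuum Maxwell field. In four dimensions it is recovered for the microcanonical average over orbits that can reach the whole horizon. If the horizon field is purely electric, the averaged deficit $\kappa-\bar\lambda$ is proportional to the second variation of the horizon area. At this order the chaos bound therefore follows from the stability of the horizon.
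\end{abstract}

\maketitle

\section{Introduction.}

Maldacena, Shenker and Stanford \cite{MSS} argued that chaos in a thermal quantum system obeys $\lambda\le 2\pi T/\hbar$. At the Hawking temperature of a black hole this reads
\begin{equation}
\lambda\le\kappa\,. \label{bound}
\end{equation}
Hashimoto and Tanahashi \cite{HT} found a classical counterpart. A particle balanced by an external force just outside a static spherical horizon has an instability rate tending to $\kappa$. They argued heuristically that \eqref{bound} then holds for the chaotic motion generated by this equilibrium.

The proposal has been tested in many backgrounds. Zhao, Li and L\"u \cite{ZLL} computed the first correction for equilibria around spherical black holes, and showed that it can have either sign. Other static horizons were treated in \cite{Gia}. Violations by circular orbits were found in \cite{LG,KG}, and recent analyses include \cite{TBZ,GC}. Closest to our subject, Kala et al.\ \cite{Kala} studied equatorial orbits around one distorted charged black hole. They related the sign of the near-horizon correction to the outward growth of the equatorial circumference. These calculations concern orbits at a fixed radius, for which the problem is one-dimensional. For chaotic orbits, the evidence known to us is numerical \cite{HT,DMM,Zul}.

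In this paper we treat all orbits that stay near the horizon, whether regular or chaotic. The black hole may rotate, be distorted and carry a magnetic field, and the particle may be relativistic or massless. We prove that
\begin{equation}
\lambda=\kappa+\Big\langle\alpha_A\frac{dy^A}{dt}\Big\rangle+O(\kappa\rho^2)\,,
\end{equation}
and we compute the $O(\rho^2)$ term. Here $\rho$ is the proper distance to the horizon, $y^A$ is the position along it, and the bracket is a time average. The one-form $\alpha$ is the rotation form of the horizon plus a magnetic term. Both corrections can be positive.

A definite sign appears after averaging over phase space. In four dimensions, for a massive particle and a purely electric horizon field, we find
\begin{equation}
\bar\lambda=\kappa\left[1-\frac{\delta A}{\int\Gamma^2\,dA}+O(\rho^3)\right]. \label{arealaw}
\end{equation}
Here $\Gamma$ is the Lorentz factor of the particle, and $\delta A$ is the amount by which the surface on which it hovers exceeds the horizon in area. Stability of the horizon makes $\delta A$ non-negative at leading order. Neither the Einstein equations nor an energy condition is used.

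In section \ref{sec:motion} we locate the trapped orbits, and in section \ref{sec:lyap} we calculate their exponent. Section \ref{sec:area} derives the averaged bound. Section \ref{sec:chaos} constructs chaotic orbits with $\lambda>\kappa$, and section \ref{sec:KN} treats the Kerr--Newman black hole. Section \ref{sec:concl} concludes. Appendix \ref{app:geom} contains the horizon geometry, and appendix \ref{app:K} the manifold of trapped orbits and its measure.

\section{Particle motion near general horizons.}
\label{sec:motion}

In this section we show that every orbit which stays near the horizon hovers on a surface fixed by its energy.

Consider a bifurcate Killing horizon in $d\ge3$ dimensions, with generator $\partial_t$, surface gravity $\kappa>0$ and bifurcation surface $\Sigma$. For a rotating black hole the coordinates $y^A$ on $\Sigma$ corotate with the horizon. Let $\rho$ be the proper distance from $\Sigma$, and put $\eta=\kappa t$ and $x=\rho^2/2$. The metric and a stationary gauge field take the form
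\begin{align}
ds^2&=-N^2(d\eta+\omega)^2+d\rho^2+\gamma_{AB}\,dy^Ady^B,\notag\\
A&=\Phi\,(d\eta+\omega)+{\cal A}\,,
\end{align}
where $\omega$ and ${\cal A}$ have only $y$ components. Regularity at $\Sigma$ makes the coefficients smooth functions of $(x,y)$ (see \cite{MMV} for the metric), with
\begin{align}
N^2&=2x(1+nx+\cdots),&\gamma&=\gamma^0-2xk+\cdots,\notag\\
\Phi&=Ex+ex^2+\cdots,&{\cal A}&={\cal A}^0+xb+\cdots. \label{exp}
\end{align}
The function $E(y)$ is the normal electric field on $\Sigma$. The magnetic field $B=d{\cal A}^0$ acts on vectors by $(Bv)_A=B_{AC}v^C$. The value of $\omega$ at $x=0$ is the rotation one-form of the horizon, and $k_{AB}=R_{\rho A\rho B}$. Dot products, $\nabla$ and $\Delta$ refer to $\gamma^0$.

We call the field source-free at the horizon if the Maxwell equations hold to leading order there. By appendix \ref{app:geom}, this means
\begin{align}
b_A&=\tfrac12\nabla^CB_{AC}\,,\notag\\
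2e-\tfrac12nE&=E\,\tr k-\tfrac12\Delta E-\tfrac12B^{AC}(d\omega)_{AC}\,. \label{maxwell}
\end{align}
These relations fix $b$ and $e$, and leave $E$ and $B$ free.

Take a particle of charge $q>0$ and mass $m\ge0$, and put $\mu=m/q$. We normalize the worldline parameter $\tau$ so that the momentum is $q\dot X$. The Lagrangian is then $\frac12\dot X^2+A\cdot\dot X$, with $\dot X^2=-\mu^2$. The quantity
\begin{equation}
\cE=N^2(\dot\eta+\omega\cdot\dot y)-\Phi \label{energy}
\end{equation}
is conserved, and $q\kappa\cE$ is the Killing energy. Eliminating $\dot\eta$ gives
\begin{gather}
{\cal L}=\tfrac12\dot\rho^2+\tfrac12\gamma(\dot y,\dot y)+({\cal A}-\cE\omega)\cdot\dot y+\tfrac12W^2, \label{L}\\
\dot\rho^2+\gamma(\dot y,\dot y)+\mu^2=W^2,\qquad W\equiv\frac{\cE+\Phi}{N}>0\,. \label{shell}
\end{gather}

Fix a compact region $D\subset\Sigma$ on which $E>0$, and a sufficiently small $\delta>0$. We call an orbit \emph{trapped} if $y\in D$ and $0<\rho<\delta$ for all $\tau\in\mathbb R$. In this section and the next, $\delta$ and the constants in $O(\cdot)$ depend only on the background and on $D$. They do not depend on the particle or its orbit.

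Since $|\dot y|=O(W)$ and $\cE=NW-\Phi$, the radial equation gives
\begin{align}
\ddot\rho&=W\big[E-W/\rho+O(\rho+\rho W)\big]\notag\\
&=W\Big[\frac E2-\big(1+O(\delta^2)\big)\frac{\cE}{\rho^2}+O(\delta)\Big].
\end{align}
If $\cE\le0$, then $\rho$ is strictly convex on $\mathbb R$ and cannot be bounded. We may therefore write
\begin{equation}
\cE=\eps^2/2\,,\qquad\rho=\eps R\,,\qquad\eps>0\,.
\end{equation}
Now $\ddot\rho>0$ wherever $R^2>2/\min_DE$. An orbit through such a point would be unbounded in one time direction. Likewise $\ddot\rho<0$ wherever $R^2<1/(2\max_DE)$, and an orbit through such a point would reach $\rho=0$ at finite $\tau$. Hence $R$ stays between these two constants. It follows that $\eps=O(\delta)$, and that $W$, $\dot\rho$, $\dot y$ and $\mu$ are all $O(\eps)$.

We can now expand the equations of motion. Give $\dot y$ weight one, and give $x,\dot x,\cE$ weight two. Let $O_3$ denote a smooth function whose Taylor expansion in these variables starts at weight three. The function $V=W^2/2-\cE^2/4x$ is smooth, and to second order in $(x,\cE)$ it is
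\begin{equation*}
V=\frac{\cE E}2+\frac{E^2x}4-\frac{n\cE^2}4+\frac{e-nE}2\,\cE x+\frac{2Ee-nE^2}4\,x^2.
\end{equation*}
With $\ddot y$ the covariant acceleration, \eqref{L} gives
\begin{align}
\ddot y&=B\dot y+\tfrac12(\cE+Ex)\nabla E-\dot x\,b+O_3\,, \label{yeq}\\
\ddot\rho&=-\cE^2/\rho^3+U\rho\,, \label{req}
\end{align}
where
\begin{align}
U={}&\tfrac14E^2+b\cdot\dot y-k(\dot y,\dot y)+\tfrac12(e-nE)\cE\notag\\
&+(Ee-\tfrac12nE^2)x+O_3\,. \label{U}
\end{align}

In particular, $\ddot y=O(\eps)$ and $\ddot R=\frac14(E^2R-R^{-3})+O(\eps)$. The bounded function $z=R-E^{-1/2}$ thus obeys $\ddot z=c(\tau)z+O(\eps)$, with $c\ge E^2/4$. The same convexity argument gives $z=O(\eps)$. Then $\ddot z=O(\eps)$, and so $\dot z=O(\eps)$. We conclude that every trapped orbit satisfies
\begin{gather}
x=\cE/E+O(\eps^3)\,,\qquad\dot\rho=O(\eps^2)\,,\notag\\
|\dot y|^2=2\cE E-\mu^2+O(\eps^3)\,. \label{hover}
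\end{gather}
The particle hovers at the height $\rho_0(y)=\eps/\sqrt E$ and slides along the horizon. By \eqref{energy}, the Killing time advances at the rate
\begin{equation}
\dot\eta=\frac\cE{2x}+\frac E2+\cE\Big(\frac e{2E}-n\Big)-\omega\cdot\dot y+O(\eps^3)\,, \label{clock}
\end{equation}
which is $E+O(\eps)$.

\section{Lyapunov exponent of trapped orbits.}
\label{sec:lyap}

Let $M(t)$ be the linearized evolution in Killing time along a trapped orbit, at fixed $m$ and $q$. The largest Lyapunov exponent is $\lambda=\limsup_{t\to\infty}t^{-1}\log\|M(t)\|$. We compute it by comparing the growth of a perturbation with the clock \eqref{clock}. The strategy resembles the averaging used in guiding-centre theory \cite{Northrop}. It also exploits the Ermakov--Pinney form \cite{Pinney} of \eqref{req}.

We define on $D$
\begin{equation}
l=\frac{\nabla E}{2E}\,,\qquad h=(E-B)^{-1}(b-Bl)\,,\qquad w=h-l\,.
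\end{equation}
The inverse exists because $B$ is antisymmetric, and $(E-B)w=b-\frac12\nabla E$.

One elementary estimate will be used repeatedly. Suppose $\dot Z+PZ=O(\eps^j)$, where the symmetric part of $P(\tau)$ is bounded below by a positive constant. Then $Z=O(\eps^j)$ up to an exponentially decaying transient. We call this the damping estimate. The transients have bounded integrals, and we do not display them.

We first study a quantity built from the orbit itself,
\begin{equation}
\sigma\equiv\frac{\dot\rho}\rho+\frac\cE{2x}-\frac E2=O(\eps)\,.
\end{equation}
Equation \eqref{req} gives $\dot\sigma+E\sigma+\sigma^2=U-E^2/4-\dot E/2$ exactly. By \eqref{U} and \eqref{hover},
\begin{align}
\dot\sigma+E\sigma+\sigma^2={}&(b-\tfrac12\nabla E)\cdot\dot y-k(\dot y,\dot y)\notag\\
&+\cE(\tfrac32e-nE)+O(\eps^3)\,. \label{ric}
\end{align}
By \eqref{yeq}, the function $w\cdot\dot y$ solves the same equation up to $O(\eps^2)$. The damping estimate then yields $\sigma=w\cdot\dot y+O(\eps^2)$, so that
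\begin{equation*}
\sigma^2+\sigma\dot E/E=(h\cdot\dot y)^2-(l\cdot\dot y)^2+O(\eps^3)\,.
\end{equation*}
Divide \eqref{ric} by $E$, and use $\dot\sigma/E=\frac d{d\tau}(\sigma/E)+\sigma\dot E/E^2$. The result is
\begin{align}
\sigma\simeq{}&\frac{b\cdot\dot y}E+\cE\Big(\frac{3e}{2E}-n\Big)\notag\\
&-\frac{k(\dot y,\dot y)+(h\cdot\dot y)^2-(l\cdot\dot y)^2}E\,. \label{sigma}
\end{align}
Here $\simeq$ means equality up to $O(\eps^3)$ and the $\tau$ derivative of a bounded function.

Next we perturb the orbit at fixed $\cE$, using a parallel frame along $y(\tau)$. We have $\delta x=\rho\,\delta\rho$, and
\begin{align}
\delta\ddot\rho={}&(3\cE^2/\rho^4+U)\,\delta\rho+\rho\,\delta U\,, \label{dr}\\
\delta\ddot y={}&B\,\delta\dot y+\tfrac12E\nabla E\,\delta x-b\,\delta\dot x+\cdots, \label{dy}\\
\delta U={}&\tfrac12E\nabla E\cdot\delta y+b\cdot\delta\dot y\notag\\
&+(Ee-\tfrac12nE^2)\,\delta x+\cdots. \label{dU}
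\end{align}
The omitted terms are linear in $(\delta x,\delta\dot x,\delta y,\delta\dot y)$, with $O(\eps)$ coefficients.

Put $\zeta_\pm=\delta\dot\rho\pm E\,\delta\rho$. Up to terms of relative size $O(\eps)$, the system is $\dot\zeta_\pm=\pm E\zeta_\pm$ and $\delta\ddot y=B\,\delta\dot y$. Let $c=\frac12\min_DE$, and define
\begin{equation*}
\varrho=|\zeta_+|^{-1}\big(\zeta_-^2+|\delta\dot y|^2+c^2|\delta y|^2\big)^{1/2}.
\end{equation*}
Then $\dot\varrho\le-\frac32c\varrho+C\eps(1+\varrho)^2$ for some constant $C$. Hence the cone $\varrho\le4C\eps/c$ is forward invariant.

For a solution in this cone, $\delta\dot\rho/\delta\rho$ and $\delta\dot x/\delta x$ equal $E+O(\eps)$. The ratios $Y=\delta y/\delta x$ and $Y'=\delta\dot y/\delta x$ are bounded, and \eqref{dy} gives
\begin{align*}
\dot Y+EY&=Y'+O(\eps)\,,\\
\dot Y'+(E-B)Y'&=-E(E-B)w+O(\eps)\,.
\end{align*}
Any smooth function of $y$ has an $O(\eps)$ time derivative. The damping estimate therefore gives $Y'=-Ew+O(\eps)$, and then $Y=-w+O(\eps)$. We insert these into \eqref{dU} and use $(b+\frac12\nabla E)\cdot w=E(|h|^2-|l|^2)$. This gives
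\begin{equation}
\frac{\delta U}{\delta x}=E^2\Big[\frac eE-\frac n2+|l|^2-|h|^2\Big]+O(\eps)\,. \label{dUdx}
\end{equation}

By \eqref{req}, the function $p=\dot\rho/\rho+\cE/x$ satisfies $\dot p+p^2=3\cE^2/\rho^4+U$ exactly. So for $\Theta=\delta\dot\rho/\delta\rho-p$, equation \eqref{dr} becomes
\begin{equation*}
\dot\Theta+(2p+\Theta)\,\Theta=2x\,\frac{\delta U}{\delta x}\,,\qquad 2p+\Theta=2E+O(\eps)\,.
\end{equation*}
Using \eqref{hover}, \eqref{dUdx} and the damping estimate once more, we obtain
\begin{equation}
\Theta=\cE\Big[\frac eE-\frac n2+|l|^2-|h|^2\Big]+O(\eps^3)\,. \label{Theta}
\end{equation}

Subtracting the clock \eqref{clock} from $p+\Theta$ leaves
\begin{equation*}
\frac{\delta\dot\rho}{\delta\rho}-\dot\eta=\sigma+\Theta+\omega\cdot\dot y-\cE\Big(\frac e{2E}-n\Big)+O(\eps^3)\,.
\end{equation*}
By \eqref{sigma} and \eqref{Theta}, this is $\simeq\alpha\cdot\dot y+\Lambda$, where
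\begin{align}
\alpha={}&\omega+b/E\,, \label{alpha}\\
\Lambda={}&\cE\Big[\frac{2e}E-\frac n2+|l|^2-|h|^2\Big]\notag\\
&-\frac{k(\dot y,\dot y)+(h\cdot\dot y)^2-(l\cdot\dot y)^2}E\,. \label{Lambda}
\end{align}

It remains to check that this growth rate is that of $\|M(t)\|$.

\emph{No perturbation grows faster.} The cone contains a basis, so no solution at fixed $\cE$ grows faster, and this holds uniformly in the starting time. A variation of $\cE$ adds a bounded source to the linear equations. Since the growth rate is positive, Duhamel's formula gives the same upper bound.

\emph{The rate is attained at fixed mass.} Take normalized solutions that start in the cone at earlier and earlier times. A limit of them lies in the cone for all $\tau$. It decays as $\tau\to-\infty$, so the conserved variation of $\mu^2$ vanishes for it.

\emph{The change of time is harmless.} Comparing orbits at equal $t$ instead of equal $\tau$ subtracts $\delta\eta/\dot\eta$ times the phase-space velocity. In the cone, $\delta\eta=O(\delta\rho/\eps)$ up to a constant, while $\dot\rho=O(\eps^2)$. This changes $\delta\rho$ by a factor $1+O(\eps)$, and does not increase the growth rate of any other component.

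We have proved the following. \emph{For every trapped orbit,}
\begin{equation}
\lambda=\kappa+\limsup_{t\to\infty}\frac1t\int_0^{\tau(t)}\!(\alpha\cdot\dot y+\Lambda)\,d\tau+O(\kappa\eps^3)\,. \label{main}
\end{equation}
In particular, $\lambda/\kappa=1+O(\eps)$ always, and $\lambda/\kappa=1+O(\eps^2)$ if $\alpha$ is exact. Thus the value $\kappa$ found in \cite{HT} at an equilibrium is the limiting exponent of all trapped orbits. Averaging along a chaotic trapped orbit does not lower it at leading order.

No field equation has been used so far. From now on we assume \eqref{maxwell}. With $\hat B=B/E$ and $({\rm div}\hat B)_A=\nabla^C\hat B_{AC}$, we have $h=\frac12(1-\hat B)^{-1}{\rm div}\hat B$, and
\begin{align}
\Lambda={}&\cE\Big[\tr k-\frac{\Delta\sqrt E}{\sqrt E}-|h|^2-\frac12\hat B^{AC}(d\omega)_{AC}\Big]\notag\\
&-\frac{k(\dot y,\dot y)+(h\cdot\dot y)^2-(l\cdot\dot y)^2}E\,. \label{Lambda2}
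\end{align}
Only data on $\Sigma$ appear.

As a check, take the Reissner--Nordstr\"om black hole. There $k=-(\kappa/r_+)\gamma^0$ and $r-r_+=\kappa x$ to leading order. For a particle of speed $u$ we find
\begin{equation}
\frac\lambda\kappa=1-(d-2-2u^2)\,\frac{r-r_+}{r_+}+O(\eps^3)\,.
\end{equation}
This reproduces Eq.~(2.19) of \cite{ZLL} for $u=0$, and Eq.~(4.39) of \cite{KG} for $d=4$.

\section{Horizon area and averaged bound.}
\label{sec:area}

The bound of \cite{MSS} concerns an ensemble. This suggests averaging \eqref{main} over all trapped orbits of a given energy.

Let $d=4$, and let $\Sigma$ be closed, connected and oriented, with $E>0$ everywhere. Write $B=\beta E\,dA$, so that $\beta$ is the ratio of the normal magnetic and electric fields. Then
\begin{equation}
|h|^2=\frac{|\nabla\beta|^2}{4(1+\beta^2)}\,.
\end{equation}
We keep $\hat\mu=\mu/\eps$ fixed as $\eps\to0$, and assume $\hat\mu^2<\min_\Sigma E$. By \eqref{hover}, every point of the horizon is then energetically accessible.

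Appendix \ref{app:K} shows that the trapped orbits form a compact three-manifold $K$. Its coordinates are $y$ and the direction $\varphi$ of $\dot y$. The Liouville measure ${\rm vol}$ of the $\tau$ flow on $K$ satisfies
\begin{equation}
{\rm vol}=(1+O(\eps))\,dA\,d\varphi\,,\qquad\int_K\alpha\cdot\dot y\;{\rm vol}=O(\eps^3)\,. \label{vol}
\end{equation}
The microcanonical measure for evolution in Killing time is $\dot\eta\,{\rm vol}$. Let $\bar\lambda$ be the average of $\lambda$ in this measure. Birkhoff's ergodic theorem, which does not require ergodicity, turns \eqref{main} into
\begin{equation}
\frac{\bar\lambda}\kappa-1=\frac{\int_K(\alpha\cdot\dot y+\Lambda)\,{\rm vol}}{\int_K\dot\eta\,{\rm vol}}+O(\eps^3)\,.
\end{equation}
By \eqref{vol}, the first-order term drops out.

The average of $\dot y^A\dot y^B$ over $\varphi$ is $\cE E-\mu^2/2$ times the inverse metric. Also $\Delta\sqrt E/\sqrt E=\nabla\cdot l+|l|^2$. Hence the average of \eqref{Lambda2} over $\varphi$ is
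\begin{equation*}
-\cE\big[\nabla\cdot l+2|h|^2+\beta\,{*d\omega}\big]+\frac{\mu^2}{2E}\big[\tr k+|h|^2-|l|^2\big]\,,
\end{equation*}
up to $O(\eps^3)$. The divergence integrates to zero.

The remaining terms have a geometric meaning. Since $\rho_0=\eps/\sqrt E$, we have $\nabla\rho_0=-\rho_0\,l$. Measured in the metric $d\rho^2+\gamma$ of the space of Killing orbits, the surface $\rho=\rho_0(y)$ has area exceeding that of $\Sigma$ by $\delta A+O(\eps^4)$, where
\begin{equation}
\delta A=\frac12\int_\Sigma\big(|\nabla\rho_0|^2-\rho_0^2\,\tr k\big)\,dA\,. \label{dA}
\end{equation}
This is exactly the combination that multiplies $\mu^2$ above. We obtain
\begin{align}
\frac{\bar\lambda}\kappa={}&1-\frac1{\int_\Sigma E\,dA}\bigg[\hat\mu^2\,\delta A+\cE\int_\Sigma\beta\,d\omega\notag\\
&\quad+\cE\int_\Sigma\Big(2-\frac{\hat\mu^2}E\Big)|h|^2dA\bigg]+O(\eps^3)\,. \label{avg}
\end{align}
For constant $\beta$ only $\delta A$ survives. The Lorentz factor obeys $\Gamma^2=E/\hat\mu^2+O(\eps)$, so \eqref{avg} then reduces to \eqref{arealaw}.

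The last integral in \eqref{avg} is non-negative. The sign of $\delta A$ is governed by the stability of $\Sigma$ as a marginally outer trapped surface \cite{AMS}. Stability means that $\Sigma$ can be pushed outward without its expansion becoming negative at first order. It implies $\delta A\ge0$ for every profile $\rho_0$, and strict stability implies $\delta A>0$ (appendix \ref{app:geom}). We arrive at the averaged bound.

\emph{Suppose that $\Sigma$ is stable, and that either $d\omega=0$ or $B/E$ is constant. Then}
\begin{equation}
\bar\lambda\le\kappa\,\big(1+O(\eps^3)\big)\,. \label{avgbound}
\end{equation}
\emph{If $\Sigma$ is strictly stable and $\hat\mu>0$, then $\bar\lambda<\kappa$ for all small $\eps$.}

This covers static horizons with any magnetic field, and rotating horizons with a purely electric normal field.

There is a converse. Let $\omega=0$, and let $\Sigma$ be unstable. The ground state $\psi>0$ of $-\Delta-\tr k$ then has a negative eigenvalue. Choose $B=0$, $E=\psi^{-2}$ and $\hat\mu>0$. Then $\delta A<0$, and $\bar\lambda>\kappa$ for all small $\eps$. Therefore, \emph{for a static horizon, \eqref{avgbound} holds for all the fields and particles considered here if and only if the horizon is stable.}

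\section{Chaotic orbits above the bound.}
\label{sec:chaos}

In this section we show that the average is necessary, even for chaotic orbits around a four-dimensional Schwarzschild black hole.

Let $r_g$ be the horizon radius, and take a static electric test field. Any finite sum of spherical harmonics can serve as $E(y)$. Indeed, $1-r_g/r$ and
\begin{equation}
(r-r_g)\,P_j'(2r/r_g-1)\,Y_{jm}\,,\qquad j\ge1\,,
\end{equation}
are exact vacuum potentials, regular at the horizon. They describe the field of the hole and of distant charges. Here $\alpha=h=0$ and $k=-\gamma^0/2r_g^2$. Equations \eqref{hover} and \eqref{Lambda2} give
\begin{equation}
\Lambda\ge-\cE\Big(\frac1{r_g^2}+\frac{\Delta E}{2E}\Big)+O(\eps^3)\,. \label{lower}
\end{equation}
Equality holds for a particle at rest at a critical point of $E$. At a positive maximum of a pure multipole, for example,
\begin{equation*}
\frac\lambda\kappa=1+\frac{j(j+1)-2}{4r_g^2}\,\rho_0^2+O(\eps^3)\,,
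\end{equation*}
which exceeds $1$ for $j\ge2$.

We now make the motion chaotic while keeping $\Lambda>0$. By appendix \ref{app:K}, the flow on the trapped manifold, in the slow time $\eps\tau$, converges in $C^1$ to
\begin{equation}
y''=\tfrac12\nabla E\,,\qquad|y'|^2=E-\hat\mu^2. \label{slow}
\end{equation}
Take normal coordinates $y=Lz$ around a point of $\Sigma$. Near this point choose $E=E_0(2-{\cal V})$ and $\hat\mu^2=E_0>0$, with
\begin{equation}
{\cal V}(z)=-\tfrac12z_1^2+\tfrac14z_1^4+z_2^2+\nu z_1z_2\,.
\end{equation}
For small $\nu$, the allowed region ${\cal V}\le1$ is compact and has a regular boundary. After a rescaling of time, and up to $O(L^2)$, equation \eqref{slow} is motion of energy $1$ in the potential ${\cal V}$.

At $\nu=0$ this is a Duffing oscillator, with homoclinic orbit $z_1=\sqrt2\,{\rm sech}\,s$, together with a harmonic oscillator $z_2=\sin\sqrt2s$. Holmes and Marsden \cite{HM} proved that a weak coupling of two such systems creates a Smale horseshoe on the energy surface, provided the Melnikov function has simple zeros. Up to sign, that function is
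\begin{equation*}
\int_{-\infty}^\infty z_1'(s)\,z_2(s+s_0)\,ds=-\frac{2\pi\cos\sqrt2s_0}{\cosh(\pi/\sqrt2)}\,.
\end{equation*}
Its zeros are simple, so we may fix a small $\nu\ne0$ for which a horseshoe exists.

Horseshoes persist under $C^1$-small perturbations, so \eqref{slow} has one for small $L$. Moreover, the flat Laplacian of ${\cal V}$ is $1+3z_1^2\ge1$. For small $L$ we therefore also have $-\Delta E>2E/r_g^2$ throughout the allowed region. Both properties survive when $E$ is approximated in $C^3$ by a finite sum of harmonics. The horseshoe then persists to the full dynamics for small $\eps$, and \eqref{main} and \eqref{lower} apply to each of its orbits.

We conclude as follows. \emph{There are a static vacuum Maxwell field on the Schwarzschild background and a constant $c_0>0$ with the following property. For every small $\eps$, the trapped orbits contain a horseshoe, and every orbit of the horseshoe has}
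\begin{equation}
\lambda\ge\kappa\,(1+c_0\eps^2)\,.
\end{equation}

The chaotic motion along the horizon has rates of only $O(\kappa\eps)$. The exponent that exceeds $\kappa$ is the radial one, to which the bound of \cite{HT} was meant to apply. There is no conflict with \eqref{avgbound}, because these orbits are confined to a small part of the horizon.

\section{Angular motion around rotating black holes.}
\label{sec:KN}

The first-order term in \eqref{main} is visible in the Kerr--Newman black hole, with spin parameter $a$ and charge $Q>0$. Put $S=r_+^2+a^2$. On the horizon,
\begin{equation}
E(1+i\beta)=\frac Q{(r_+-ia\cos\theta)^2}\,.
\end{equation}
On the equator, $g_{\phi\phi}=S^2/r_+^2$ and $r-r_+=\kappa Sx/r_+^2$ to leading order. The frame-dragging angular velocity has radial derivative $-2ar_+(1+\kappa r_+)/S^2$ there. With \eqref{maxwell}, these give
\begin{equation*}
\omega_\phi=-\frac{aS(1+\kappa r_+)}{r_+^3}\,,\quad\frac{b_\phi}E=\frac{aS}{r_+^3}\,,\quad\alpha_\phi=-\frac{\kappa aS}{r_+^2}\,.
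\end{equation*}

For $\hat\mu^2<Q/r_+^2$, the trapped manifold contains two equatorial circular orbits, which form the fixed set of the equatorial reflection. Let $u$ be the velocity of such an orbit relative to corotating observers. Then $d\phi/dt=\kappa u\rho_0r_+/S$ to leading order, and
\begin{equation}
\frac\lambda\kappa=1-\frac{\kappa a}{r_+}\,u\,\rho_0+O(\eps^2)\,. \label{KN}
\end{equation}
So for every $a\ne0$, orbits that lag behind the horizon violate \eqref{bound} arbitrarily close to it. The black hole need not be near extremality. An exponent depending on the sense of rotation also appears in correlators of the rotating BTZ black hole \cite{JKY}.

Kan and Gwak \cite{KG} found that the bound holds in a near-horizon limit of the same black hole. In their limit the angular momentum of the particle is tuned to $aqQ/r_+$. This makes $u=O(\eps)$, so the linear term of \eqref{KN} is absent, and their result tests our second-order term.

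For their orbits $\dot\phi=-a\cE(2+\kappa r_+)/(r_+S)$. On the equator,
\begin{equation*}
\tr k=\frac{Q^2-S}{r_+^4}\,,\quad\frac{\Delta\sqrt E}{\sqrt E}=-\frac{3a^2}{r_+^4}\,,\quad|h|^2=\frac{a^2}{r_+^4}\,.
\end{equation*}
Hence $\Lambda=-2\kappa S\cE/r_+^3$, and \eqref{main} gives
\begin{equation}
1-\frac{\lambda^2}{\kappa^2}=\frac{4r_+-2\kappa a^2}S\,(r-r_+)+O(\eps^3)\,.
\end{equation}
Since $2\kappa S=r_+-r_-$, this agrees with their Eq.~(4.13).

The same black hole shows that the hypothesis on $d\omega$ or $B/E$ in \eqref{avgbound} cannot be dropped. To first order in $a$,
\begin{equation*}
\beta=\frac{2a\cos\theta}{r_+}\,,\qquad{*d\omega}=-\Big(3-\frac{Q^2}{r_+^2}\Big)\frac{a\cos\theta}{r_+^3}\,.
\end{equation*}
For a massless charge, \eqref{avg} becomes
\begin{equation}
\frac{\bar\lambda}\kappa=1+\Big[\frac{4\kappa a^2}{3r_+Q}+O(a^4)\Big]\cE+O(\eps^3)\,,
\end{equation}
which exceeds $1$ for small $a\neq0$ and small $\eps$.

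\section{Conclusion and discussions.}
\label{sec:concl}

We have shown that the surface gravity is the limiting Lyapunov exponent of every charged particle trapped near a non-extremal horizon by a repulsive field. Formula \eqref{main} gives the exponent through second order, for regular and chaotic orbits alike. It shows that $\kappa$ is not an upper bound for individual orbits. In four dimensions, under the conditions of section \ref{sec:area}, it is an upper bound for the microcanonical average, and the reason is the stability of the horizon.

These results are asymptotic in the distance to the horizon. They concern test particles with an electromagnetic coupling. They do not cover extremal horizons, orbits that leave the near-horizon region, or the singular scalar and higher-spin forces also considered in \cite{HT}. When the $O(\eps^2)$ coefficient in \eqref{avg} vanishes, we have not determined the sign of $\bar\lambda-\kappa$.

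The classical exponent studied here is not that of an out-of-time-ordered correlator, so none of the violations contradicts \cite{MSS}. Still, \eqref{arealaw} expresses the departure from maximal chaos as a difference of areas. It would be interesting to know whether this difference has an entropic meaning in a dual field theory.

\appendix

\section{Maxwell equations and stability at the horizon.}
\label{app:geom}

Write $F=d\Phi\wedge(d\eta+\omega)+{\cal G}$, with ${\cal G}=\Phi\,d\omega+d{\cal A}$. On the space of Killing orbits, with metric $d\rho^2+\gamma$ and connection ${\cal D}$, the Maxwell Lagrangian is $|d\Phi|^2/2N-N{\cal G}_{ij}{\cal G}^{ij}/4$. Its field equations are
\begin{gather*}
{\cal D}_i(N{\cal G}^{ij})=0\,,\\
{\cal D}_i(N^{-1}{\cal D}^i\Phi)+\tfrac12N{\cal G}^{ij}(d\omega)_{ij}=0\,.
\end{gather*}
Insert \eqref{exp}, together with ${\cal G}_{\rho A}=\rho\,b_A+O(\rho^3)$ and $\sqrt\gamma=\sqrt{\gamma^0}\,(1-x\,\tr k+\cdots)$. The terms of order $\rho$ give \eqref{maxwell}. The same expansion of $\sqrt\gamma$ gives \eqref{dA}.

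The bifurcation surface is totally geodesic. The Gauss equation therefore gives $\tr k=G_{\hat t\hat t}-\frac12R_\Sigma$, where $G$ is the Einstein tensor. The stability operator of \cite{AMS} reduces to
\begin{equation}
{\sf L}\chi=-\Delta\chi+2s\cdot\nabla\chi+(\nabla\cdot s-|s|^2-\tr k)\,\chi\,,
\end{equation}
where $s=\pm\omega$ according to convention. The surface is stable if ${\sf L}\chi\ge0$ for some $\chi>0$. It is strictly stable if one can have ${\sf L}\chi>0$.

We recall the argument of Galloway and Schoen \cite{GS}. With $\Xi=s-\nabla\log\chi$, we have ${\sf L}\chi/\chi=\nabla\cdot\Xi-|\Xi|^2-\tr k$. Multiplying by $\rho_0^2$ and integrating by parts gives
\begin{equation}
2\,\delta A=\int_\Sigma\Big(|\nabla\rho_0+\rho_0\Xi|^2+\rho_0^2\,\frac{{\sf L}\chi}\chi\Big)dA\,.
\end{equation}
This proves the sign statements used in section \ref{sec:area}. For $\omega=0$ the operator is $-\Delta-\tr k$, and stability means that its lowest eigenvalue is non-negative.

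\section{Manifold of trapped orbits.}
\label{app:K}

Fix $\hat\mu$, and use the variables $(R,\dot R,y,v)$ with $v=\dot y/\eps$. Equations \eqref{yeq} and \eqref{req} extend smoothly to $\eps=0$, where they read
\begin{equation*}
\ddot R=\tfrac14(E^2R-R^{-3})\,,\qquad\dot y=0\,,\qquad\dot v=Bv\,.
\end{equation*}
This limiting system has the invariant set
\begin{equation}
R=E^{-1/2},\qquad\dot R=0\,,\qquad|v|^2=E-\hat\mu^2.
\end{equation}
Let $K_0$ be a compact component of this set on which $E>0$, and assume $\nabla E\ne0$ wherever $v=0$. Then $K_0$ is a manifold without boundary. Near it, the rescaled mass shell \eqref{shell} is a smooth hypersurface depending smoothly on $\eps$.

Within the mass shell, the normal rates of $K_0$ are $\pm E$, while tangent vectors grow at most linearly. So $K_0$ is normally hyperbolic to every order. We apply the persistence theorem for compact normally hyperbolic manifolds \cite{Fenichel,HPS}. For any finite $r$ and small $\eps$, it gives an invariant manifold $K$, which is a graph over $K_0$ and is $C^r$ jointly with $\eps$. This manifold contains all orbits that stay near $K_0$. By \eqref{hover}, these are precisely the trapped orbits over that part of $\Sigma$.

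On $K$ we have $R=E^{-1/2}+O(\eps)$ and $\dot R=O(\eps)$ in $C^1$. If $B=b=0$, then \eqref{yeq} gives $\dot v=\frac\eps2\nabla E+O(\eps^2)$ in $C^1$. This proves the convergence to \eqref{slow}.

Now take the setting of section \ref{sec:area}, in which $K$ is a circle bundle over $\Sigma$. The symplectic form of \eqref{L} is
\begin{equation*}
\varpi=d\dot\rho\wedge d\rho+d\big(\gamma_{AB}\dot y^Bdy^A+{\cal A}-\cE\omega\big)\,.
\end{equation*}
Its restriction to $K$ is
\begin{equation}
\varpi|_K=\eps\,d(v_Ady^A)+\varpi_\Sigma+O(\eps^3)\,,
\end{equation}
where $\varpi_\Sigma$ is pulled back from $\Sigma$. The invariant Liouville form is defined by $\iota_X{\rm vol}=\varpi|_K$, where $X$ generates the $\tau$ flow.

Let $\xi$ be any one-form on $\Sigma$. Since $\Sigma$ is two-dimensional, $\xi\wedge\varpi_\Sigma=0$, and so
\begin{equation}
(\xi\cdot\dot y)\,{\rm vol}=\xi\wedge\varpi|_K=\eps\,\xi\wedge d(v_Ady^A)+O(\eps^3)\,. \label{xi}
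\end{equation}
Up to orientation, $\xi\wedge d(v_Ady^A)=(\xi\cdot v+O(\eps))\,dA\,d\varphi$. Choosing $\xi$ locally with $\xi\cdot v\ne0$ gives the first relation in \eqref{vol}.

Finally, put $\xi=\alpha$ in \eqref{xi} and integrate over $K$. By Stokes' theorem the leading term is $\eps\int_Kd\alpha\wedge v_Ady^A$. Its integrand is a three-form made of $dy^1$ and $dy^2$ alone, so it vanishes. This gives the second relation in \eqref{vol}.

\end{document}
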